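\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\trel}{t_{\mathrm{rel}}^{(n)}}
\newcommand{\tmix}{t_{\mathrm{mix}}^{(n)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Nearest neighbour interchanges mix Yule and beta-splitting cladograms in $n^{1+o(1)}$ steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Metropolis chain on rooted cladograms of size $n$ that moves by nearest neighbour interchanges. For the Yule distribution, which is the law of the topology under coalescent and birth--death priors, we prove that the relaxation time has order $n$ and that the mixing time lies between the orders $n\log n$ and $n\log^5n$. In Aldous' beta-splitting family we find two phase transitions. The same bounds hold when $\beta>-1$ and an explicit exponent $\rho(\beta)$ is below $1/2$ (numerically, $\beta<58.6$). The relaxation time is superlinear when $\beta\le-1$ or $\rho(\beta)>1/2$. The proof uses a branching process whose population forgets the first split of the tree.
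\end{abstract}

\section{Introduction}

\subsection{Background}

Bayesian phylogenetics relies on Markov chains on cladograms, and few of these chains are understood. The best understood is Aldous' chain \cite{Ald00}, which moves one leaf at a time and has the uniform distribution as its equilibrium. Schweinsberg \cite{Sch02} proved that its relaxation time has order $n^2$. F\'eray and Teyssier \cite{FT26} recently proved the same for its mixing time. They point to phylogenetic sampling as the motivation for the problem, and ask about other dynamics.

The samplers used in practice differ from Aldous' chain in two ways, even before any data are added. Their basic move is the nearest neighbour interchange (NNI), which moves a whole subtree across one edge. And for dated trees the usual priors are not uniform. Kingman's coalescent, the Yule process and the standard birth--death models all give the same law to the topology, called the Yule distribution \cite{LS13}. Both the uniform and the Yule distribution belong to Aldous' beta-splitting family \cite{Ald96}, at $\beta=-3/2$ and $\beta=0$. Published phylogenies tend to lie between them, near $\beta=-1$ \cite{Ald01}.

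For NNI with the uniform target, a polynomial bound on the relaxation time is given in \cite{SHK14}. The planar version of this chain mixes in at most $n^2$ steps up to logarithms \cite{AFST26}. For chains driven by sequence data, see the slow mixing examples of \cite{MV06} and the rapid mixing result of \cite{SV11}. We know of no earlier bound for NNI with the Yule target. We show here that this chain mixes in almost linear time, and we locate the beta-splitting models for which this remains true.

\subsection{The model}

Let $n\ge3$, and let $\mathcal C_n$ be the set of rooted binary trees, not embedded in the plane, with leaves labelled by $[n]=\{1,\dots,n\}$. A \emph{clade} is the set of labels below a vertex. A \emph{cherry} is a clade of size two.

Fix $\beta>-2$ and set
\[
z_s=\int_0^1\big(1-y^s-(1-y)^s\big)\,y^\beta(1-y)^\beta\,dy .
\]
The beta-splitting distribution $\pi$ on $\mathcal C_n$ is obtained by splitting $[n]$ recursively and independently. A clade of size $s\ge2$ splits into a given unordered pair of nonempty sets, of sizes $a$ and $s-a$, with probability
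\[
\frac2{z_s}\int_0^1y^{a+\beta}(1-y)^{s-a+\beta}\,dy .
\]

Consider a clade $A\cup B$ with children $A,B$ and sibling $B'$. An NNI move replaces it by $A\cup B'$ or by $B\cup B'$, and keeps all other clades. Every tree has $2(n-2)$ such moves. One step of the \emph{NNI chain} proposes a uniformly chosen move $T\to T'$ and accepts it with probability $\min(1,\pi(T')/\pi(T))$. The steps are made at the times of a Poisson process of rate one. The chain is reversible with respect to $\pi$.

\subsection{Main results}

Let $\trel$ be the inverse of the spectral gap. Let $\tmix$ be the first time at which the total variation distance to $\pi$ is at most $1/4$ from every starting tree. The orders of magnitude below are the same for the lazy discrete-time chain \cite[Theorem 20.3]{LP17}.

For $\beta>-1$, put $\gamma=\beta+1$, let $Y$ have law $\mathrm{Beta}(\gamma,\gamma)$, and define
\[
u(\zeta)=\E Y^\zeta=\frac{\Gamma(\gamma+\zeta)\Gamma(2\gamma)}{\Gamma(\gamma)\Gamma(2\gamma+\zeta)},\qquad
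\rho(\beta)=\max\big(\{0\}\cup\{\operatorname{Re}\zeta>0:\ 2u(\zeta)=1,\ \zeta\neq1\}\big).
\]
Since $|u(\zeta)|=O(|\zeta|^{-\gamma})$ in vertical strips, there are finitely many such roots, and $\rho(\beta)<1$. We will see that $\rho(\beta)=0$ for $-1<\beta\le0$.

\begin{theorem}\label{thm:fast}
Assume that $\beta>-1$ and $\rho(\beta)<1/2$. This includes the Yule distribution and all $\beta\in(-1,0]$. There are constants $c,C>0$ such that, for all large $n$,
\[
cn\le\trel\le Cn\qquad\text{and}\qquad cn\log n\le\tmix\le Cn\log^5n .
\]
\end{theorem}

\begin{theorem}\label{thm:slow}
There is $c=c(\beta)>0$ such that, for all large $n$,
\[
\trel\ge
\begin{cases}
c\,n^{-\beta}&\text{if }-2<\beta<-1,\\
c\,n\log n&\text{if }\beta=-1,\\
c\,n^{2\rho(\beta)}&\text{if }\beta>-1\text{ and }\rho(\beta)>1/2.
\end{cases}
\]
\end{theorem}

Apart from the boundary case $\rho(\beta)=1/2$, the relaxation time is therefore linear if and only if $\beta>-1$ and $\rho(\beta)<1/2$. The numerical computations in \cite[Example 7.5]{JN08} indicate that $\rho(\beta)<1/2$ exactly when $\beta<\beta_c\approx58.6$. Our proofs do not use this value.

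For comparison, when $\beta>-1$, every reversible chain that moves one leaf per step needs order $n^2$ steps to relax (Remark~\ref{rem:leaf}). So under the Yule prior, moving subtrees gains a full factor $n$ over the analogue of Aldous' chain.

\subsection{Proof strategy and discussion}

We write the variance of a function as a sum over the splits of the tree. We then bound the contribution of each split by nearby NNI moves, plus a small multiple of the contributions of lower splits. This scheme comes from the study of Glauber dynamics on trees \cite{BKMP05,MSW04}, and is set up in Section~\ref{s:local}.

The bound for one split is the main point. Cut the tree into finitely many pieces, and forget how they were assembled. NNI moves can reassemble them at bounded cost, so we need the unordered collection of pieces to say little about the root split. Section~\ref{s:compact} reduces this to finitely many smooth statistics of the root split. Section~\ref{s:branch} treats these statistics by cutting the tree at a suitable time of a branching process. The condition $\rho<1/2$ appears there as a Kesten--Stigum condition for reconstruction from a census, in the sense of Mossel and Peres \cite{MP03}. The same condition governs the fluctuations of fragmentation trees \cite{JN08}.

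The spectral gap alone gives a mixing time $O(n^2\log n)$. In Section~\ref{s:mix} we first mix the shape of the tree, using entropy. We then observe that exchanging the two labels of a cherry does not change the tree, and use these free exchanges to shuffle the labels. The lower bounds are in Section~\ref{s:lower}.

We expect that $\tmix$ has order $n\log n$ in Theorem~\ref{thm:fast}, but we do not prove it. We give no upper bound at the two critical points, and our results concern priors, not posteriors with data.

\medskip
\noindent\emph{Conventions.} From now on we speed up time by $2(n-2)$, so that each move is proposed at rate one. The Dirichlet form becomes
\[
\cE(f)=\frac12\sum_{T}\sum_{T'\sim T}\min\big(\pi(T),\pi(T')\big)\big(f(T')-f(T)\big)^2 .
\]
Constants $c,C>0$ may change from line to line and never depend on $n$ or $f$. Norms of random variables are $L^2$ norms. In Sections~\ref{s:local}--\ref{s:mix} we make the assumptions of Theorem~\ref{thm:fast}.

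\section{A local inequality at the root}\label{s:local}

\subsection{An infinite tree}

The nodes $v$ of the infinite binary tree are the finite words on $\{0,1\}$. Give them independent copies $Y_v$ of $Y$. Define masses by $m_\varnothing=1$, $m_{v0}=Y_vm_v$ and $m_{v1}=(1-Y_v)m_v$. Put $A_\varnothing=[n]$, and send each label of $A_v$ independently to $A_{v0}$ with probability $Y_v$, and otherwise to $A_{v1}$. The distinct nonempty sets $A_v$ are the clades of a tree of law $\pi$.

Write $(\gamma)_s$ for the rising factorial, so that $u(s)=(\gamma)_s/(2\gamma)_s\asymp(1+s)^{-\gamma}$ for integers $s\ge0$. Multiplying the splitting probabilities gives
\begin{equation}\label{eq:pi}
\pi(T)\propto\prod_{A\text{ clade},\ 2\le|A|<n}w(|A|),\qquad w(s)=\frac{u(s)}{1-2u(s)} .
\end{equation}
For $s\ge2$, the function $w$ is decreasing and comparable to $u$.

A \emph{truncation} $\bt$ is a finite plane binary tree with at least two leaves, together with a partition of $[n]$ into possibly empty \emph{pieces}, one at each leaf. It \emph{occurs} if the piece at each leaf $v$ is $A_v$. This has probability
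\begin{equation}\label{eq:p}
p(\bt)=\frac1{(2\gamma)_n}\prod_{v\text{ leaf}}(\gamma)_{|A_v|}\prod_{v\ne\varnothing\text{ inner}}u(|A_v|).
\end{equation}
Similarly, up to a constant depending only on the number of leaves, the masses of the leaves have density
\begin{equation}\label{eq:density}
\prod_{v\text{ leaf}}m_v^{\gamma-1}\prod_{v\ne\varnothing\text{ inner}}m_v^{-\gamma}.
\end{equation}
Given these masses, each label chooses its piece independently, with probabilities $m_v$.

For $f:\mathcal C_n\to\mathbb R$ with mean zero, we write
\[
f(\bt)=\E[f\mid\bt\text{ occurs}],\qquad f_R=\E[f\mid A_v,\ |v|\le R],\qquad a_R=\frac{\|f_R\|^2}{R},\qquad g=f_1 .
\]

\subsection{Rearranging finitely many pieces}

A \emph{move at $v$} exchanges the subtree at a grandchild of $v$ with the subtree at the other child of $v$. It changes the size of the set at the parent of that grandchild, say from $s$ to $s'$. Let $e_v$ be the sum, over the four moves at $v$, of $\min(1,u(s')/u(s))$ times the squared change in $f$. Put $\cD_\ell=\sum_{|v|<\ell}\E e_v$.

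If one of the three sets involved in a move is empty, the cladogram does not change. The other moves give distinct NNI moves. By \eqref{eq:pi},
\begin{equation}\label{eq:ev}
\sum_v\E e_v\le C\cE(f).
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\bt,\bt'$ be random truncations, and let $\cA$ be an event on which they have the same pieces and at most $\ell$ leaves. Assume that $\P(\cA,\bt=\mathbf s)$ and $\P(\cA,\bt'=\mathbf s)$ are at most $2p(\mathbf s)$ for every truncation $\mathbf s$. Then
\[
\E\big[(f(\bt)-f(\bt'))^2;\cA\big]\le C_\ell\cD_\ell .
\]
\end{lemma}

\begin{proof}
The left side is at most $2\sum\min(p(\mathbf s),p(\mathbf s'))(f(\mathbf s)-f(\mathbf s'))^2$, summed over pairs with the same pieces and at most $\ell$ leaves.

In \eqref{eq:p}, replace each $u(|A_v|)$ by $(1+s_v)^{-\gamma}$, where $s_v$ is the size of the largest piece below $v$. This changes $p$ by a factor bounded in terms of $\ell$. A move that lifts a largest piece by one level does not decrease the modified weight. Lift such a piece until it is a child of the root, and repeat in the remaining subtree. With a fixed rule for ties, this leads from both $\mathbf s$ and $\mathbf s'$ to the same comb, up to exchanges of siblings, which change neither $p$ nor $f$.

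Thus $\mathbf s$ and $\mathbf s'$ are joined by a path of at most $C_\ell$ moves, along which $p\ge c_\ell\min(p(\mathbf s),p(\mathbf s'))$. Each transition is used by at most $C_\ell$ paths. For a transition $\mathbf s_1\to\mathbf s_2$ by a move at $v$, Jensen's inequality gives
\[
\min(p(\mathbf s_1),p(\mathbf s_2))\,(f(\mathbf s_1)-f(\mathbf s_2))^2\le\E[e_v;\ \mathbf s_1\text{ occurs}].
\]
Apply Cauchy--Schwarz along the paths and sum.
\end{proof}

Below, $\cD$ stands for $\cD_\ell$ with $\ell$ large enough in terms of the parameters already chosen.

\subsection{From the root to the whole tree}

The next proposition is proved in Sections~\ref{s:compact} and~\ref{s:branch}.

\begin{proposition}\label{prop:local}
There are integers $R_1,R_2,R_3,\ell$ and a constant $C$ such that, for every $n$ and every $f$ with mean zero,
\[
\|g\|^2\le\tfrac14(a_{R_1}+a_{R_2}+a_{R_3})+C\cD_\ell .
\]
\end{proposition}

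\begin{proposition}\label{prop:gap}
We have $\Var_\pi f\le C\cE(f)$ for every $n$ and every $f$.
\end{proposition}

\begin{proof}
Reveal the splits $(A_{v0},A_{v1})$ in breadth-first order. Let $\mathcal F_v$ be the information available just before $v$, and let $\Delta_v$ be the martingale increment of $f$ at $v$. Then $\Var f=\sum_v\E\Delta_v^2$.

Given $\mathcal F_v$, average $f$ over everything outside the subtree at $v$, and subtract the conditional mean. This gives a function $f^v$ of the cladogram on $A_v$, with $f^v_1=\Delta_v$. Moreover, $f_R^v$ is the sum of the martingale increments of $f^v$ at the nodes $v'$ in the first $R$ levels of this subtree. Given $A_{v'}$, the split at $v'$ is independent of $\mathcal F_{v'}$. Hence the increment of $f^v$ at $v'$ is a conditional expectation of $\Delta_{v'}$.

Each $v'$ appears for at most $R$ nodes $v$, so $\sum_v\E a_R(f^v)\le\Var f$. In the same way, Jensen's inequality and \eqref{eq:ev} give $\sum_v\E\cD_\ell(f^v)\le C\ell\,\cE(f)$. Applying Proposition~\ref{prop:local} to each $f^v$ and summing, we obtain $\Var f\le\frac34\Var f+C\cE(f)$.
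\end{proof}

\section{Reduction to smooth statistics of the root split}\label{s:compact}

Write $x=m_0$ and $S=A_0$. Then $g$ is a function of $S$, and $\|g\|^2=\E[gf]$. We split this expectation according to the value of $x$.

\subsection{Unbalanced root splits}

\begin{lemma}\label{lem:tiny}
There are an integer $d$ and $\delta\in(0,1/2)$ such that
\[
\big|\E[gf;\ x\notin[\delta,1-\delta]]\big|\le\|g\|\big(\tfrac1{10}a_{d+1}^{1/2}+C\cD^{1/2}\big).
\]
\end{lemma}

\begin{proof}
By symmetry we consider $x<\delta$. Let $v_i$ be the word made of $i+1$ ones, and put $M_i=m_{v_i}/(1-x)$. The $M_i$ are independent of $(x,S)$. Let $\bt$ be the occurring truncation with inner nodes $\varnothing,v_0,\dots,v_{d-1}$. Form $\bt'$ by removing the piece $S$ and reinserting it as the sibling of the piece $A_{v_d}$.

Let $\Theta$ be the ratio of the density \eqref{eq:density} after this operation to the density before it. On the event $\cA=\{x<\delta,\ M_d\ge\sqrt\delta\}$, and for $\delta$ small in terms of $d$,
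\[
\frac1\Theta=\prod_{i=1}^d\Big(\frac{M_i+x/(1-x)}{M_{i-1}}\Big)^\gamma\le2M_d^\gamma\le2 .
\]
So Lemma~\ref{lem:pair} applies. By a change of measure, $\E[\Theta f(\bt')^2;\cA]\le\|f_{d+1}\|^2$. Also $\E[g^2/\Theta;\cA]\le2u(\gamma)^d\|g\|^2$.

We have $\E[gf;x<\delta]=\E[gf(\bt);x<\delta]$. On $\cA$, write $f(\bt)=f(\bt')+(f(\bt)-f(\bt'))$. Cauchy--Schwarz gives
\[
\big|\E[gf;x<\delta]\big|\le\|g\|\Big(\big(2u(\gamma)^d\big)^{1/2}+\P(M_d<\sqrt\delta)^{1/2}\Big)\|f_{d+1}\|+C\|g\|\cD^{1/2}.
\]
Since $u(\gamma)<1$, it suffices to choose $d$ large and then $\delta$ small.
\end{proof}

\subsection{Balanced root splits}

For $K\subseteq[n]$, put
\[
\chi_K=\prod_{i\in K}\frac{\mathbf 1_{i\in S}-x}{\sqrt{x(1-x)}} .
\]
Given $x$, these form an orthonormal basis for the functions of $S$. Let $j\ge0$, and let $\varphi$ be a Lipschitz function supported in $[\delta,1-\delta]$. A \emph{test function of type $(j,\varphi)$} is a function
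\[
G=\varphi(x)\sum_{|K|=j}c_K\chi_K,\qquad\text{with }\sum_Kc_K^2\le1 .
\]

We will compare two assemblies of the same pieces, chosen independently of the labels given the masses. Let $I,I'$ be the sets of pieces on the left of the root in the two assemblies. Let $x,x'$ be their masses, and put $\xi=m(I\cap I')-xx'$. Primes will denote functions of the second assembly. As the labels choose their pieces independently,
\begin{equation}\label{eq:corr}
\E[\chi_K\chi'_{K'}\mid\text{masses, assemblies}]=\mathbf 1_{K=K'}\,r^{|K|},\qquad r=\frac{\xi}{\sqrt{x(1-x)x'(1-x')}} .
\end{equation}

\begin{lemma}\label{lem:mid}
There are an integer $D$ and a finite family of types, independent of $n$, such that
\[
\big|\E[gf;\ \delta\le x\le1-\delta]\big|\le\|g\|\big(\tfrac1{10}a_D^{1/2}+C\cD^{1/2}\big)+C\Lambda a_D^{1/2},
\]
where $\Lambda$ is the supremum of $|\E[Gf]|$ over the test functions of these types.
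\end{lemma}

\begin{proof}
Put $\tilde g=g\mathbf 1_{\delta\le x\le1-\delta}$. Let $\bt$ be the occurring truncation with all $2^D$ leaves at depth $D$. Let $\cZ$ be the unordered collection of its pieces with their masses, and let $\bt'$ be an independent copy of $\bt$ given $\cZ$. By \eqref{eq:density}, the conditional probability of an assembly is proportional to $\prod_{0<|v|<D}m_v^{-\gamma}$. Lemma~\ref{lem:pair} gives
\[
|\E[\tilde gf]|=|\E[\tilde gf(\bt)]|\le C\|g\|\cD^{1/2}+\|\E[\tilde g\mid\cZ]\|\,\|f_D\| .
\]
It is therefore enough to prove, for some $D\ge100$, that
\begin{equation}\label{eq:mid}
\|\E[\tilde g\mid\cZ]\|^2=\E[\tilde g\tilde g']\le D^{-2}\|g\|^2+C\Lambda^2 .
\end{equation}

\emph{The root split rarely stays the same.} Call a piece \emph{typical} if its log-mass lies in $[\mu D,\mu D+1/D]$, where $\mu=\E\log Y$. Let $\mathcal B$ be the event that some side of the root has fewer than $D^2$ typical pieces. We claim that $\P(\mathcal B\mid x)\le D^{-4}$ for large $D$, uniformly in $x\in[\delta,1-\delta]$.

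Indeed, except with superpolynomially small probability, all nodes at depth $\lceil5\log_2D\rceil$ have mass at least $e^{-\sqrt D}$. From each of them, follow the leftmost path to depth $D$. By the local limit theorem for densities, each path ends at a typical piece with probability at least $cD^{-3/2}$. The paths are conditionally independent, and each side has at least $D^5/2$ of them. The claim follows from Chernoff's bound.

Exchanging two typical pieces on opposite sides multiplies the probability of an assembly by at least $e^{-2\gamma}$. Given $I$, the original assembly can be recovered from the new one. Hence, given $\cZ$, the assemblies outside $\mathcal B$ with a prescribed left set have total probability at most $e^{2\gamma}D^{-4}$. It follows that
\[
\P(I'\in\{I,I^c\}\mid x)\le2e^{2\gamma}D^{-4}+2\P(\mathcal B\mid x)\le D^{-3}
\]
for $D$ large, which we now fix. By symmetry between the two copies, this event contributes at most $D^{-3}\|g\|^2$ to $\E[\tilde g\tilde g']$.

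\emph{The remainder is compact.} Choose $\eta>0$ so that all $Y_v$ with $0<|v|<D$ lie in $[\eta,1-\eta]$ with probability at least $1-D^{-6}$. This event is independent of $(x,S)$, so its complement contributes at most $D^{-3}\|g\|^2$. Let $\cA$ be its intersection with the event that $I'\notin\{I,I^c\}$ and $x\in[\delta,1-\delta]$. Write $\tilde g=\sum_Kg_K(x)\chi_K$. By \eqref{eq:corr},
\[
\E[\tilde g\tilde g';\cA]=\sum_KB_{|K|}(g_K,g_K),\qquad B_j(\psi_1,\psi_2)=\E[\psi_1(x)\psi_2(x')r^j;\cA].
\]
We regard $B_j$ as a bilinear form on $L^2([\delta,1-\delta])$, with the law of $Y$ as measure. It does not depend on $n$.

Since $|I|=|I'|=2^{D-1}$, on $\cA$ the sets $I,I'$ cut the pieces into four nonempty classes. Each class has mass at least $\delta\eta^D$. So $|r|$ is bounded away from $1$, and the norm of $B_j$ tends to zero as $j\to\infty$.

Next, fix the set of positions in $\bt$ of the pieces of $I'$. There is a node $v\neq\varnothing$ such that all pieces below one child of $v$ are in $I'$, and none below the other child are. Then $x'$ is an affine function of $Y_v$, with slope $\pm m_v$. Summing over the finitely many sets of positions, we see that $(x,x')$ has a bounded density on $\cA$. So each $B_j$ is Hilbert--Schmidt.

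Consequently, up to an error $D^{-3}$ in norm, we may replace all but finitely many $B_j$ by zero, and the others by finite sums of products $\langle\psi_1,\varphi_1\rangle\langle\psi_2,\varphi_2\rangle$. Here $\varphi_1,\varphi_2$ are Lipschitz and supported in $[\delta,1-\delta]$. Take the resulting pairs $(j,\varphi)$ as our types. For each of them, $\sum_{|K|=j}\langle g_K,\varphi\rangle^2\le\Lambda^2$. Thus $\E[\tilde g\tilde g']\le3D^{-3}\|g\|^2+C\Lambda^2$, which proves \eqref{eq:mid}.
\end{proof}

\section{A branching process that forgets the root split}\label{s:branch}

\subsection{Lifetimes and phases}\label{s:phases}

Let $W_\varnothing$ and the $U_v$ be independent $\mathrm{Gamma}(\gamma)$ variables, independent of everything above. Define recursively
\[
\Gamma_v=W_v+U_v,\qquad L_v=\log(\Gamma_v/W_v),\qquad W_{v0}=Y_v\Gamma_v,\qquad W_{v1}=(1-Y_v)\Gamma_v .
\]
We use two standard identities. For independent $\mathrm{Gamma}(\gamma)$ variables $W,U$, the ratio $W/(W+U)$ has the law of $Y$ and is independent of $W+U$. Conversely, splitting a $\mathrm{Gamma}(2\gamma)$ variable by an independent copy of $Y$ gives two independent $\mathrm{Gamma}(\gamma)$ variables.

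By induction, in any finite binary subtree, the $L_v$ at all nodes and the $\Gamma_v$ at the leaves are independent. Moreover $e^{-L_v}$ has the law of $Y$. We regard $L_v$ as the lifetime of an individual $v$, who is replaced by $v0$ and $v1$ at death. For integer $\beta\ge0$, this is the branching process used for median-of-$(2\beta+1)$ search trees; see \cite{HJ17}.

We make the process Markovian by dividing lifetimes into phases. Put $\theta=\gamma-\lceil\gamma\rceil+1\in(0,1]$. Then $Y$ is distributed as a product of independent variables with laws $\mathrm{Beta}(\gamma,\theta)$ and $\mathrm{Beta}(\gamma+\theta+i,1)$ for $0\le i\le\lceil\gamma\rceil-2$. Expanding $(1-y)^{\theta-1}$ shows that $\mathrm{Beta}(\gamma,\theta)$ is a mixture of the laws $\mathrm{Beta}(\gamma+j,1)$, $j\ge0$. The weights $p_j$ satisfy $p_j\asymp(1+j)^{-1-\theta}$ if $\theta<1$, and $p_0=1$ if $\theta=1$.

So a newborn chooses $j$ with probability $p_j$, and spends an exponential time of rate $\gamma+j$ in its first phase. It then passes through $\lceil\gamma\rceil-1$ further exponential phases of fixed rates. We sample these phases conditionally on $L_v$.

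The \emph{type} of an individual is $j$ during its first phase, and the name of its phase afterwards. Let $\lambda_a\ge\gamma$ be the rate of type $a$. The \emph{census} is the vector of the numbers of living individuals of each type. When $\gamma\le1$ there is only one phase, and $u(\zeta)=\sum_jp_j\lambda_j/(\lambda_j+\zeta)$. This is not real for nonreal $\zeta$, so $\rho(\beta)=0$, as announced.

At a stopping time $s$, give each living individual $v$ the weight $X_v=e^{-L'_v}\Gamma_v$, where $L'_v$ is its remaining lifetime. The construction has the following properties.
\begin{enumerate}
\item[(a)] We have $m_v=e^{-s}X_v/W_\varnothing$. In particular, masses are proportional to weights.
\item[(b)] Given the genealogy and the types up to time $s$, the $X_v$ are independent, with laws depending only on their types. Their means $h(a)$ lie in $[c,C]$, and their variances are bounded.
\item[(c)] The event that a given finite tree is the genealogy at time $s$ does not involve the variables $Y_v$, or the choices of the labels, at or below its leaves.
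\end{enumerate}
Let $V(s)$ be the sum of $h$ over the types of the living individuals. By (a) and (b), $e^{-s}V(s)$ is a martingale. So, per initial individual, the expected population and the expected number of transitions up to time $s$ are $O(e^s)$. We write $P_s\psi(b)$ for the expected sum of $\psi$ over the types alive at time $s$, starting from one individual of type $b$.

\begin{lemma}\label{lem:lln}
There is a probability measure $\bar q$ on the types with the following property. Start from one individual of any type. Let $H_a$ be $e^{-s}$ times the total weight of type $a$ at time $s$, and put $H=\sum_aH_a$. Then $\E\sum_a|H_a-\bar q_aH|\le Ce^{-cs}$.
\end{lemma}

\begin{proof}
The formula $Q_s\psi=e^{-s}P_s(h\psi)/h$ defines a Markov semigroup, and $Q_1(b,0)\ge c$ for every $b$. By Doeblin's theorem, it converges to an invariant law $\bar q$, uniformly and at an exponential rate.

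Put $\psi=h(\mathbf 1_a-\bar q_a)$. Then $|P_t\psi|\le Ce^{(1-\varepsilon)t}$ for some $\varepsilon\in(0,1/2)$. The sum of $P_{s-t}\psi$ over the population at time $t\le s$ is a martingale. Its jumps are $O(e^{(1-\varepsilon)(s-t)})$, so its final second moment is $O(e^{2(1-\varepsilon)s})$. With (b), we get $\E(H_a-\bar q_aH)^2\le Ce^{-2\varepsilon s}$.

The expected number of descendants born before time $s$ who choose a type $j>J$ is $O(e^sJ^{-\theta})$. Hence these types have measure $O(J^{-\theta}+e^{-s})$ under both $Q_s(b,\cdot)$ and $\bar q$. Take $J=e^{\varepsilon s/2}$ and sum over $a$.
\end{proof}

\subsection{Coupling two censuses}

Let $\tau_k$ be the first time at which the population has size $k$.

\begin{lemma}\label{lem:census}
There are $\varepsilon,c>0$ such that the following holds, with $k_0=\lfloor k^\varepsilon\rfloor$. For any two initial populations of size $k_0$, the laws of the census at time $\tau_k$ are at total variation distance at most $Ck^{-c}$.
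\end{lemma}

\begin{proof}[Proof for $\gamma\le1$]
Every transition is a split. We couple the two processes split by split, keeping individuals of equal types matched in pairs. Let $d$ be the number of unmatched individuals in each population. Let $\alpha$ be the total rate of the matched individuals of one population, and let $\alpha_1,\alpha_2\ge\gamma d$ be the total rates of the unmatched ones.

Population $i$ chooses an unmatched individual with probability $\alpha_i/(\alpha+\alpha_i)$. Couple these two events maximally. When both populations choose matched individuals, let them choose partners. In all cases, give the same types to the two pairs of newborns and match them.

Then $d$ never increases. It decreases with probability at least $\gamma d/(\alpha+\gamma d)\ge\gamma d/(\alpha+\alpha_1)$, that is, at rate at least $\gamma d$ in the time of the first process. At time $s=\frac12\log k$, we thus have $\E d\le k_0k^{-\gamma/2}$. The population has reached size $k$ by then with probability at most $Ck_0k^{-1/2}$. Take $\varepsilon=\gamma/4$.
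\end{proof}

\begin{proof}[Proof for $\gamma>1$]
Fix $\rho'\in(\rho(\beta),1/2)$, and put $q_a=\bar q_a/h(a)$. For a census $y$, write
\[
|y|=\sum_a|y_a|,\qquad V(y)=\sum_ah(a)y_a,\qquad y^\perp=y-V(y)q .
\]
Let $N(s)$ be the census at time $s$, starting from $y$.

\emph{Step 1: means.} We claim that
\begin{equation}\label{eq:mean}
\big|P_s\mathbf 1_a(b)-h(b)q_ae^s\big|\le Cq_ae^{\rho's}+\mathbf 1_{a=b}e^{-\lambda_as}.
\end{equation}
Start from type $b$, and let $\phi_b$ be the Laplace transform of the remaining lifetime. Note that $\phi_b(1)=h(b)/(2\gamma)$. The expected density of splits has Laplace transform $\phi_b/(1-2u)$. The first split has density at most $2\gamma-1$, the rate of the last phase. The other splits have transform $2u\phi_b/(1-2u)$, which is integrable on vertical lines without poles, since $\gamma>1$.

Move the line of Laplace inversion to $\operatorname{Re}\zeta=\rho'$. The only pole crossed is $\zeta=1$. So the density of splits is $c\,h(b)e^s+O(e^{\rho's})$, uniformly in $b$. Now convolve with twice the probability that a newborn has type $a$ at a given age, and add the contribution of the initial individual. For a first phase this probability is $p_ae^{-\lambda_at}$, and there are finitely many other types. This proves \eqref{eq:mean}. It also shows that $q_j\asymp p_j/\lambda_j$, so that $\sum_a\sqrt{q_a}<\infty$.

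\emph{Step 2: fluctuations.} For all $s\ge0$, we claim that
\begin{align}
\E\big(V(N(s))-e^sV(y)\big)^2&\le C|y|e^{2s}\min(s,1),\label{eq:V}\\
\E|N(s)^\perp|&\le Ce^{\rho's}|y^\perp|+C\sqrt{|y|e^s}.\label{eq:perp}
\end{align}
The end of a first phase of type $j$ changes $V$ by $O(1/\lambda_j)$, and the other rates are bounded. So the quadratic variation of $V$ grows at a bounded rate per individual, which gives \eqref{eq:V}.

For \eqref{eq:perp}, the invariance of $\bar q$ and \eqref{eq:mean} give $|\E N(s)^\perp|\le Ce^{\rho's}|y^\perp|$. To bound the variance of $N(s)^\perp_a$, use the martingale from the proof of Lemma~\ref{lem:lln}, with $\psi=\mathbf 1_a-q_ah$. By \eqref{eq:mean}, a transition at time $t$ causes a jump whose square is at most $Cq_a^2e^{2\rho'(s-t)}$, plus $Ce^{-2\lambda_a(s-t)}$ if some individual enters or leaves type $a$.

Since $2\rho'<1$, the first terms have expected sum at most $Cq_a^2|y|e^s$. An individual entering type $a$ at time $t$ contributes at most $Ce^{-\lambda_a(s-t)}$ in expectation to the second terms, counting both its entrance and its exit. This is $C$ times its probability of still having type $a$ at time $s$. So the second terms have expected sum at most $C\,\E N(s)_a$. Altogether,
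\[
\Var N(s)_a^\perp\le C\big(q_a|y|e^s+y_a\big).
\]
Since $y_a$ is an integer, $\sqrt{y_a}\le\sqrt{2V(y)q_a}+2|y_a^\perp|$. Summing the standard deviations proves \eqref{eq:perp}.

\emph{Step 3: smoothing.} Denote the last phase by $*$. Suppose that $y$ and $y'$ both contain at least $M$ individuals of type $*$. We claim that the laws of the two censuses at time $1$ are at distance at most
\begin{equation}\label{eq:smooth}
C|y-y'|/\sqrt M .
\end{equation}
We use the following standard consequence of the shift bound for binomial laws. Suppose that each of $M$ independent identically distributed vectors takes two values differing by $e$, each with probability at least $\kappa$. Then translating their sum by $e$ changes its law by at most $C/\sqrt{M\kappa}$.

After one unit of time, an individual of type $*$ gives each of the populations $\{*\}$, $\{*,*\}$, $\{*,0\}$ and $\{0,0\}$ with probability at least $c$. It gives $\{0,a\}$ with probability at least $cq_a$. Combining three translations, adding one individual of type $a$ at time $1$ changes the law by at most $C/\sqrt{Mq_a}$. By \eqref{eq:mean}, one extra initial individual has at most $Cq_a$ descendants of type $a$ on average at time $1$. Its total effect is at most $C\sum_a\sqrt{q_a/M}$, which proves \eqref{eq:smooth}.

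\emph{Step 4: the coupling.} We may run the two processes for different amounts of time, since this does not affect the census at $\tau_k$. Put $M=\sqrt k$, and let $\varepsilon$ be small in terms of $1/2-\rho'$. At each stage we discard events of probability $O(k^{-c})$.

First run each process for time $\log(M/V(y))$, where $y$ is its initial census. By \eqref{eq:V} and \eqref{eq:perp}, both values of $V$ are then of order $M$, and both $\perp$-parts have expected norm $O(\sqrt M)$.

Next, run the process with the smaller value of $V$ for time $\log(V_{\max}/V_{\min})$. By \eqref{eq:V}, the expected difference between the two values is now $O(M^{1/2})$. Repeating this once reduces it to $O(M^{1/4})$. By \eqref{eq:perp}, the $\perp$-parts remain $O(\sqrt M)$. We may thus assume that the current censuses satisfy
\[
|y-y'|\le M^{1/2+\varepsilon},\qquad|V(y)-V(y')|\le M^{1/4+\varepsilon}.
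\]

Now match as many individuals as possible by type, give matched individuals the same descendants, and run both processes for time $s=\frac14\log M$. Apply \eqref{eq:V} and \eqref{eq:perp} to the two unmatched populations. The expected distance between the censuses is at most
\[
C\big(e^{\rho's}M^{1/2+\varepsilon}+e^sM^{1/4+\varepsilon}\big)\le CM^{1/2+\rho'/4+\varepsilon}.
\]
By the same estimates, both populations now contain order $M^{5/4}$ individuals of type $*$. By \eqref{eq:smooth}, we can make them equal one unit of time later, with failure probability $O(M^{\rho'/4-1/8+\varepsilon})=O(k^{-c})$. Their sizes are still below $k=M^2$, except with probability $O(k^{-c})$. From then on we keep them equal.
\end{proof}

\subsection{Bounding the test functions}

\begin{lemma}\label{lem:low}
Fix a type $(j,\varphi)$. For all large $k$, there is $R\le C\log k$ such that every test function $G$ of this type satisfies
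\[
|\E[Gf]|\le Ck^{-c}\|f_R\|+C_k\cD^{1/2}.
\]
Here $R$ does not depend on the type, and $c,C$ do not depend on $k$.
\end{lemma}

\begin{proof}
If $j=0$, we subtract its mean from $G$; this does not change $\E[Gf]$. Let $\bt$ be the occurring truncation whose leaves are the individuals alive at time $\sigma=\tau_k+\log k$. Let $\cZ$ be the unordered collection of the triples $(\text{type of }v,X_v,A_v)$ at its leaves. Let $\bt'$ be an independent copy of $\bt$ given $\cZ$.

By (a) and (b), $\cZ$ is obtained from the census at time $\sigma$ by independent randomization. Given $\cZ$, the genealogy with its types has its conditional law given that census. The triples are then assigned uniformly to the leaves of the right types. In particular, \eqref{eq:corr} applies. We first show that
\begin{equation}\label{eq:forget}
\|\E[G\mid\cZ]\|^2\le Ck^{-c}.
\end{equation}

\emph{The case $j=0$.} At time $\tau_{k_0}$, let $x_0$ be the proportion of $V$ carried by the left subtree. By (a), (b) and Chebyshev's inequality, $\E|x-x_0|\le Ck_0^{-1/2}$. By Lemma~\ref{lem:census} and the Markov property,
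\[
\E\big|\E[\varphi(x_0)\mid\cZ]-\E\varphi(x_0)\big|\le Ck^{-c}.
\]
Since $\varphi$ is bounded and Lipschitz, \eqref{eq:forget} follows.

\emph{The case $j\ge1$.} By \eqref{eq:corr}, the left side of \eqref{eq:forget} is at most $C\,\E|\xi|$. We have $\xi=\sum_{v\in I'}m_v(\mathbf 1_{v\in I}-x)$. Condition on $\cZ$, on $I$, and on the number of elements of $I'$ of each type. Then $I'$ is a uniform sample within each type. Bounding the conditional mean and variance gives
\[
\E|\xi|\le\E\sum_a\big|m(I_a)-x\,m(\text{type }a)\big|+C\Big(\E\sum_vm_v^2\Big)^{1/2},
\]
where $I_a$ is the set of elements of $I$ of type $a$. By (b), the second term is $O(k^{-1/2})$.

For the first term, apply Lemma~\ref{lem:lln} with $s=\log k$ to each of the $k$ individuals alive at time $\tau_k$. Each of them lies on one side of the root. Their total weight is at least $ck$, except with probability $O(1/k)$. Hence
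\[
\E\sum_a\Big(|m(I_a)-\bar q_ax|+|m(\text{type }a)-\bar q_a|\Big)\le Ck^{-c},
\]
and \eqref{eq:forget} follows.

\emph{Depth.} By (a) and (b), $\E[W_\varnothing;\tau_k>s]\le Cke^{-s}$. So $\sigma\le3\log k$, except with probability $O(k^{-c})$. The expected number of nodes of depth $R$ born before time $3\log k$ is at most $k^6(2u(2))^R$, and $2u(2)<1$. We can therefore choose $R\le C\log k$ such that the event $\cA$ that $\bt$ has depth at most $R$ has probability $1-O(k^{-c})$. Define $\cA'$ in the same way for $\bt'$.

\emph{Conclusion.} Put $F=f(\bt)\mathbf 1_\cA$ and $F'=f(\bt')\mathbf 1_{\cA'}$. By (c), we have $\|F'\|=\|F\|\le\|f_R\|$ and
\[
\E[Gf]=\E[Gf_R;\cA^c]+\E[GF']+\E[G(F-F')].
\]
By \eqref{eq:forget}, the middle term is at most $Ck^{-c}\|f_R\|$ in absolute value. Lemma~\ref{lem:pair}, with $\ell=2^R$, bounds the part of the last term on $\cA\cap\cA'$ by $C_k\cD^{1/2}$. The rest is at most $3\|G\mathbf 1_{(\cA\cap\cA')^c}\|\,\|f_R\|$. Given everything except the labels, $G$ has a bounded second moment. So this is also at most $Ck^{-c}\|f_R\|$.
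\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

Add the bounds of Lemmas~\ref{lem:tiny} and~\ref{lem:mid}, and use $\|g\|^2=\E[gf]$ and Young's inequality. This gives
\[
\|g\|^2\le\tfrac14(a_{d+1}+a_D)+C\cD+C\Lambda^2 .
\]
The finite family of types is now fixed. By Lemma~\ref{lem:low}, $\Lambda^2\le Ck^{-c}(\log k)\,a_R+C_k\cD$. It remains to take $k$ large. \qed

\section{From the relaxation time to the mixing time}\label{s:mix}

We write $(T_t)$ for the chain, started from an arbitrary tree.

\subsection{The height}

\begin{lemma}\label{lem:height}
There is $C_0$ such that, for all $t\ge C_0\log n$, the height of $T_t$ exceeds $C_0\log n$ with probability at most $n^{-20}$.
\end{lemma}

\begin{proof}
Fix a label, and let $H$ be its depth. Let $1=s_0<\dots<s_H=n$ be the sizes of the clades containing it. The subtrees hanging from this path have sizes $b_i=s_i-s_{i-1}$.

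The depth decreases by one when two consecutive hanging subtrees merge. By \eqref{eq:pi}, this move is always accepted if $b_{i+1}\le s_{i-1}$. If that condition fails, then $s_{i+1}>2s_{i-1}$, which happens for at most $2\log_2n$ indices. So $H$ decreases at rate at least $H-1-2\log_2n$.

The depth increases by one when a hanging subtree is split in two. For the $i$th subtree, this happens at rate at most $C(b_i/s_i)^\gamma\le\frac18+Cb_i/s_i$. Since $\sum_ib_i/s_i\le\log n$, the total rate is at most $H/8+C\log n$. No other move changes $H$.

The generator applied to $2^H$ is thus at most $2^H(C\log n-3H/8)\le n^C-\frac14H2^H$. By Jensen's inequality, $M(t)=\E\,2^{H}$ at time $t$ satisfies $M'\le n^C-\frac14M\log_2M$. Since $M(0)\le2^n$, we get $M(t)\le n^{C'}$ for all $t\ge C'\log n$. Conclude by Markov's inequality and a union bound over the labels.
\end{proof}

\subsection{The shape and two labels}

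\begin{lemma}\label{lem:two}
There is $\tau\le C\log^3n$ with the following property. If we erase all labels except two given ones, then the law of $T_\tau$ is within $n^{-5}$, in total variation, of the corresponding image of $\pi$.
\end{lemma}

\begin{proof}
Let the labels be $1$ and $2$. Let $F\ge0$ be invariant under permutations of the other labels, and put $h=\lceil C_0\log n\rceil$. We claim that
\begin{equation}\label{eq:lsi}
\Ent_\pi F\le C\log^2n\;\cE(\sqrt F)+Cn\log n\;\E_\pi[F;\ \text{height}>h].
\end{equation}
The proof applies a variance bound to small projections, as in \cite{AFST26}. We use the following consequence of \cite[Theorem A.1]{DS96}: if all atoms of a probability measure have mass at least $p$, then $\Ent(\psi^2)\le(2+\log(1/p))\Var\psi$.

Let $\mathcal G_d$ be generated by the clades of depth at most $d$, and put $F_d=\E[F\mid\mathcal G_d]$. Given $\mathcal G_d$, the splits of the clades $A$ of depth $d$ are independent. So the conditional entropy of $F_{d+1}$ is at most the sum of its expected entropies in the individual splits.

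By symmetry, $F_{d+1}$ depends on the split of $A$ only through the two sizes and the positions of $1$ and $2$. Each possible value of these data has probability at least $n^{-C}$. The entropy in this split is therefore at most $C\log n$ times the variance of $\sqrt{F_{d+1}}$ in it.

Let $\bar F$ be the average of $\sqrt F$ over the whole subtree on $A$. Then $\E[\bar F^2\mid\mathcal G_{d+1}]$ does not depend on the split of $A$. By Minkowski's inequality, the above variance is thus at most the conditional expectation of $(\sqrt F-\bar F)^2$. By Proposition~\ref{prop:gap}, this is bounded on average by $C$ times the part of $\cE(\sqrt F)$ coming from moves inside $A$. The clades of depth $d$ are disjoint, so
\[
\E\Ent(F_{d+1}\mid\mathcal G_d)\le C\log n\;\cE(\sqrt F).
\]
Sum over $d<h$ by the chain rule. The remaining entropy $\Ent(F\mid\mathcal G_h)$ vanishes unless the height exceeds $h$, an event in $\mathcal G_h$. It is always at most $F_h\log(1/\min\pi)$, and $\log(1/\min\pi)\le Cn\log n$ by \eqref{eq:pi}. This proves \eqref{eq:lsi}.

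Now let $F$ be the density of the law of $T_t$, averaged over permutations of $3,\dots,n$. Its entropy is initially $O(n\log n)$, and decreases at rate at least $4\cE(\sqrt F)$. By \eqref{eq:lsi} and Lemma~\ref{lem:height}, for $t\ge C_0\log n$,
\[
\frac d{dt}\Ent F\le-\frac{c\Ent F}{\log^2n}+Cn^{-19}.
\]
After time $C\log^3n$ the entropy is at most $n^{-10}$, and Pinsker's inequality concludes.
\end{proof}

We also need the expected number $c_n$ of cherries under $\pi$ to be at least $cn$. For $n\ge4$, both parts of the root split have size at least two with probability at least $p=\E[Y^2(1-Y)^2]$. Choose $\varepsilon>0$ such that $c_n\ge\varepsilon(n+1/p)$ for $n=2,3$. This inequality then holds for all $n$ by induction: a singleton at the root loses $\varepsilon$, while any other split gains $\varepsilon/p$.

With Lemma~\ref{lem:two}, we deduce that for some integer $m\in[cn,n/4]$, and from every starting tree,
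\begin{equation}\label{eq:cherry}
\P(\{a,b\}\text{ is a cherry of }T_\tau)\ge c/n\quad(a\neq b),\qquad\P(T_\tau\text{ has at least }m\text{ cherries})\ge c .
\end{equation}

\subsection{Shuffling the labels}

Let $\mathcal T$ denote the whole sequence $(T_{i\tau})_{i\ge0}$. Given $\mathcal T$, let the permutation $\omega_i$ exchange the two labels of each cherry of $T_{i\tau}$ with probability $1/2$, all choices being independent. Relabelling by $\omega_i$ fixes $T_{i\tau}$, and the transition kernel commutes with relabelling. By induction,
\begin{equation}\label{eq:relabel}
(\omega_1\cdots\omega_i)\,T_{i\tau}\ \text{ has the same law as }\ T_{i\tau}.
\end{equation}
We show that this product of permutations becomes uniform given $\mathcal T$. The first step follows one label at a time, as in the analysis of the swap-or-not shuffle \cite{HMR12}. The second step passes to all labels through representation theory. Arguments of this second kind were recently used for the Thorp shuffle; see \cite{Jia26}.

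\begin{lemma}\label{lem:half}
There is $K\le C\log n$ such that the following holds for every $B\subseteq[n]$ with $|B|\le n/2$. Given $\mathcal T$, the restriction of $\omega_K\cdots\omega_1$ to $B$ is at expected total variation distance at most $1/n$ from a uniform injection.
\end{lemma}

\begin{proof}
Order the points of $B$, and follow their images under $\omega_i\cdots\omega_1$. Fix one point. Let $\mu_i$ be the law of its image, given $\mathcal T$ and the trajectories of the earlier points. It is supported on the set $U_i$ of labels not occupied by earlier points, and $|U_i|\ge n/2$.

The conditioning reveals exactly the choices made at the cherries that contain an earlier point. So $\mu_i$ is obtained from $\mu_{i-1}$ by averaging over each cherry contained in $U_{i-1}$, and by permuting the other values. In particular, $\mu_i$ depends only on the history up to step $i$. The quantity $\Phi_i=\sum_{a\in U_i}(\mu_i(a)-1/|U_i|)^2$ decreases by $\frac12(\mu_{i-1}(a)-\mu_{i-1}(b))^2$ for each such cherry $\{a,b\}$.

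By \eqref{eq:cherry}, the expected decrease given the past is at least $c|U_{i-1}|\Phi_{i-1}/(2n)$. Hence $\E\Phi_K\le(1-c/4)^K\le n^{-5}$ for some $K\le C\log n$. So $\mu_K$ is at expected distance at most $n^{-2}$ from uniform. Sum this bound over the points of $B$.
\end{proof}

\begin{lemma}\label{lem:all}
There is $i\le C\log^2n$ such that, given $\mathcal T$, the law of $\omega_1\cdots\omega_i$ is at expected total variation distance $o(1)$ from the uniform law on $\mathfrak S_n$.
\end{lemma}

\begin{proof}
Divide the product into $J=\lceil C_1\log n\rceil$ blocks of the form $\omega_l\eta$, where $\eta=\omega_{l+1}\cdots\omega_{l+K}$. Given $\mathcal T$, all factors are independent. Call a block \emph{good} if $T_{l\tau}$ has at least $m$ cherries. By \eqref{eq:cherry}, at least $cJ$ blocks are good with probability $1-o(1)$.

In a good block, choose a set $\mathcal M$ of $m$ cherries of $T_{l\tau}$. Apply Lemma~\ref{lem:half} from time $l\tau$, noting that $\eta^{-1}=\omega_{l+K}\cdots\omega_{l+1}$. We can modify the conditional law of $\eta$, at an expected cost $1/n$ in total variation, so that the matching $\eta^{-1}(\mathcal M)$ is exactly uniform. The total cost is $J/n=o(1)$.

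Fix $\mathcal T$. Let $\varrho_\lambda$ be the irreducible unitary representation indexed by a partition $\lambda$ of $n$, with dimension $d_\lambda$ and character $\chi_\lambda$. Let $\Pi$ be the projection onto the vectors fixed by the transpositions of $\mathcal M$. The projection $\E\varrho_\lambda(\omega_l)$ has its range inside that of $\Pi$. By Jensen's inequality and Schur's lemma, a good block satisfies
\[
\|\E\varrho_\lambda(\omega_l\eta)\|_{\rm op}^2\le\big\|\E[\varrho_\lambda(\eta)^{-1}\Pi\varrho_\lambda(\eta)]\big\|_{\rm op}=\frac{\operatorname{tr}\Pi}{d_\lambda}=:\kappa_\lambda .
\]

By Young's rule, $\kappa_\lambda=0$ if $\lambda$ has more than $n-m$ rows. Otherwise we use Roichman's theorem \cite{Roi96}. It gives absolute constants $b>0$ and $q<1$ such that, for $n>4$ and every permutation $\omega$,
\[
|\chi_\lambda(\omega)|/d_\lambda\le\vartheta^{\,b|\operatorname{supp}\omega|},\qquad\vartheta=\max(q,\lambda_1/n,\lambda_1'/n).
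\]
Here $\lambda_1$ and $\lambda'_1$ are the lengths of the first row and column. Put $d=n-\lambda_1$. Since $\lambda'_1\le n-m$, we have $\vartheta\le1-cd/n$. Averaging over the $2^m$ products of transpositions of $\mathcal M$ gives
\[
\kappa_\lambda\le\big((1+\vartheta^{2b})/2\big)^m\le e^{-cd}.
\]

The sum of $d_\lambda^2$ over the partitions with $\lambda_1=n-d$ is at most $\binom nd^2d!\le n^{2d}$. By the Plancherel formula, four times the squared distance to the uniform law is at most $\sum_{d\ge1}n^{2d}e^{-cdJ}$. This is $o(1)$ if $C_1$ is large.
\end{proof}

\section{Lower bounds and proofs of the theorems}\label{s:lower}

\subsection{Proof of Theorem~\ref{thm:slow}}

\emph{Three labels.} Let $\beta>-2$ be arbitrary. Let $f$ be the indicator that some clade contains $1$ and $2$ but not $3$. By symmetry, $\Var f=2/9$. A move with sets $A,B,B'$ can change $f$ only if each of these sets contains one of $1,2,3$. This holds for at most one clade $A\cup B$. So
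\[
\cE(f)\le\binom n3^{-1}\E\sum|A||B||B'|,
\]
where the sum is over the clades $A\cup B$ other than the root and the singletons.

When a clade of size $s$ splits, two given labels are separated with probability $z_2/z_s$. So the expected product of the sizes of its children is $\binom s2z_2/z_s$. The function $s\mapsto z_s$ is concave and $z_1=0$, so $(s-1)/z_s\le(n-1)/z_n$ for $2\le s\le n$. Moreover, in any tree, the products of the sizes of two siblings sum to $\binom n2$. Therefore
\[
\E\sum|A||B||B'|\le\frac{z_2(n-1)}{z_n}\binom n2,\qquad\text{and so}\qquad\cE(f)\le\frac C{z_n}.
\]
In the original time scale, this gives
\begin{equation}\label{eq:lower}
\trel\ge cnz_n .
\end{equation}
The order of $z_n$ is $n^{-\beta-1}$ for $\beta<-1$, it is $\log n$ for $\beta=-1$, and it is $1$ for $\beta>-1$. This proves the first two bounds.

\emph{An oscillating statistic.} Now assume that $\beta>-1$ and $\rho=\rho(\beta)>1/2$, so that $\gamma>1$. Choose $\zeta$ with $2u(\zeta)=1$ and $\operatorname{Re}\zeta=\rho$. Let $N_s$ be the size of a uniformly chosen child of a clade of size $s$. Put
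\[
\psi(1)=1,\qquad\psi(s)=s^\zeta-\E\big[N_s^\zeta+(s-N_s)^\zeta\big]\quad(s\ge2).
\]

We check that $\psi$ is bounded. For $y>0$ and $y'\ge0$, with $0^\zeta=0$,
\[
|y'^{\,\zeta}-y^\zeta-\zeta y^{\zeta-1}(y'-y)|\le Cy^{\rho-2}(y'-y)^2 .
\]
This follows from Taylor's formula if $|y'-y|\le y/2$, and by bounding each term otherwise. If $N$ is binomial with parameters $s$ and $Y$, we deduce that $\E(N/s)^\zeta=u(\zeta)+O(\E Y^{\rho-1}/s)$, where $\E Y^{\rho-1}<\infty$. The law of $N_s$ is that of $N$ conditioned on $0<N<s$, an event of probability $1-O(s^{-\gamma})$. Hence $\psi(s)=O(s^{\rho-1})$.

Let $f(T)$ be the sum of $\psi(|A|)$ over all clades $A$ of $T$. A move changes one clade, so $\cE(f)\le Cn$, with absolute values in the squares. By induction, $\E f=n^\zeta$. Conditioning on the root split gives
\[
\Var f\ge\Var\big(N_n^\zeta+(n-N_n)^\zeta\big)\sim n^{2\rho}\Var\big(Y^\zeta+(1-Y)^\zeta\big),
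\]
and the last variance is positive. Applying the variational formula to the real and imaginary parts of $f$, we find that the spectral gap is at most $Cn^{1-2\rho}$. In the original time scale, $\trel\ge cn^{2\rho}$. \qed

\begin{remark}\label{rem:leaf}
Let $\beta>-1$, and let $f$ be the proportion of sets of four leaves that span a balanced rooted tree. Moving one leaf changes $f$ by at most $4/n$. The conditional expectation of $f$ given all the $Y_v$ does not depend on $n$. It is not a constant $c$, since this would force $6y^2(1-y)^2=c(1-y^4-(1-y)^4)$ for all $y$. So $\Var f$ is bounded below. Every $\pi$-reversible chain that moves one leaf per step therefore has relaxation time at least of order $n^2$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:fast}}

Proposition~\ref{prop:gap} and \eqref{eq:lower} show that $\trel$ has order $n$.

Take $i$ as in Lemma~\ref{lem:all}. By that lemma and \eqref{eq:relabel}, the law of $T_{i\tau}$ is within $o(1)$ of its average over all relabellings. The distance from this average to $\pi$ is the distance between the laws of the unlabelled shapes, which is $o(1)$ by Lemma~\ref{lem:two}. Since $i\tau\le C\log^5n$, we get $\tmix\le Cn\log^5n$ in the original time scale.

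For the lower bound, start from a tree with $\lfloor n/2\rfloor$ cherries. Each of them can be destroyed only by its own two moves, which are proposed at total rate two. At time $\frac14\log n$, at least $\sqrt n/4$ of these cherries remain, with probability tending to one. Under $\pi$, the expected number of them that are present is at most $\lfloor n/2\rfloor/(n-1)\le1$. Hence $\tmix\ge cn\log n$ in the original time scale. \qed

\end{document}
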